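# On Store Languages of Machines of Finite Width

Claude

*Autonomous unpublished manuscript*

## Abstract

Ibarra and McQuillan proved that the store language of a pushdown automaton with reversal-bounded counters and a bounded number of flips can be accepted using reversal-bounded counters alone. Here that theorem is extended to an exact characterization, for machines with any number of pushdowns and no bound on flips. The *width* of a machine is defined through disjoint paths in its computations. A machine has finite width if and only if all its refinements, obtained by adding finite information and reversal-bounded counters, have store languages accepted by reversal-bounded counter machines. Consequently, a class closed under refinement has regular store languages if and only if its extension by counters has store languages accepted with counters alone. For fixed width and number of pushdowns, the construction takes polynomial time, and the degree of the polynomial is optimal up to a constant factor.

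**Keywords:** Automata, Store Languages, Counter Machines, Reversal-Bounds, Multi-Pushdown Machines

## 1. Introduction

The store language of a machine records the states and store contents met along its accepting computations. Greibach showed that this language is regular for a pushdown automaton [6], and the size of finite automata for it was studied in [15].

Let NCM denote the one-way nondeterministic finite automata with reversal-bounded counters [10]. An $r$-flip NPCM has, in addition, a pushdown that can be reversed at most $r$ times. Ibarra and McQuillan [12] proved that the store language of every $r$-flip NPCM is accepted by an NCM. Friesen, Ibarra, Jirásek, and McQuillan [5] later proved the same for finite-crossing Turing machines with reversal-bounded counters. Each result has its own construction. As observed in [12], regularity without counters does not by itself give the result with counters, since stack automata are a counterexample [11]. The complexity of constructing store languages was left open in [12].

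Computations with several stores have also been studied as graphs. Bounded tree-width [14] and bounded split-width [4] explain many decidability results; see also [1]. These conditions are not sufficient for store languages, as Example 1 shows. This paper identifies a condition, called finite width, that is both necessary and sufficient once refinements of a machine are taken into account.

In Section 3, it is shown that every machine of finite width has its store language accepted by an NCM. The machine may have several pushdowns and may flip them arbitrarily often. The construction is polynomial for fixed width and number of pushdowns, and a matching lower bound on its degree is given.

In Section 4, the converse is proved, giving the main result, Theorem 8. It follows that, for classes closed under refinement, regularity without counters *does* imply the result with counters, and is equivalent to it.

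In Section 5, the theorems of [12] and [5] are recovered by short estimates of width, now with polynomial-time constructions for each fixed bound on flips or crossings. Further models are then treated, including machines with unboundedly many flips and ordered multi-pushdown machines with counters.

Several tools are borrowed. The decompositions in Lemma 1 are carvings in the sense of [16], obtained by the standard uncrossing of minimum cuts. The summaries in Lemma 2 follow the split-width method [4]. Replacing parts of a computation by their Parikh images follows [12], and the treatment of counters follows [10, 8].

## 2. Preliminaries

The empty word is $\lambda$, and $w^R$ is the reverse of $w$. The Parikh vector of a word lists the number of occurrences of each letter. A counter is *$l$-reversal-bounded* in a computation if it alternates at most $l$ times between non-decreasing and non-increasing phases. The family of languages accepted by NCMs is $\mathcal L(\mathrm{NCM})$. The following known facts are used.

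- **(F1)** $\mathcal L(\mathrm{NCM})$ contains the regular languages and is closed under intersection and homomorphism. Its languages have semilinear Parikh images, and emptiness and infiniteness are decidable [10].
- **(F2)** Every language in $\mathcal L(\mathrm{NCM})$ is accepted by some NCM in linear time [3].
- **(F3)** Two-way NCMs that cross each input boundary a bounded number of times accept only languages in $\mathcal L(\mathrm{NCM})$ [7]. In particular, the family is closed under reversing a fixed number of delimited factors.
- **(F4)** An NCM of size $s$ with 1-reversal-bounded counters and a non-empty language accepts some word of length at most $2^{s^{O(1)}}$ [7].
- **(F5)** An existential Presburger formula for the Parikh image of a context-free grammar can be computed in polynomial time, with coefficients in unary [17, 9].

**Machines.** A *machine* $M$ has finitely many states, some initial and some final. It has $n\ge1$ pushdowns over disjoint alphabets and $c\geq 0$ counters. A transition changes the state and performs at most one *instruction*: push a given symbol, pop a given symbol, flip (reverse) a pushdown, or test that a pushdown is empty. It may also test counters for being zero or positive, and add $-1$, $0$, or $1$ to each. Counters never become negative. The one-way input is omitted, since it places no constraint on the store language. The size of the description of $M$ is $|M|$.

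A *configuration* is a word
$$q\gamma_1\cdots\gamma_n\#_1^{v_1}\cdots\#_c^{v_c},$$
where $q$ is the state, $\gamma_i$ lists pushdown $i$ from bottom to top, and $v_j$ is the value of counter $j$. It is *initial* if $q$ is initial and all stores are empty. It is *accepting* if $q$ is final and all pushdowns are empty. An accepting computation leads from an initial to an accepting configuration. It is assumed that, for some $l$, all counters are $l$-reversal-bounded in all accepting computations. The *store language* $S(M)$ is the set of configurations occurring in accepting computations.

A pushdown can be pictured as a row of symbols that a flip leaves in place, changing only whether its left or right end is the top. Thus every push and pop takes place at one of $2n$ *ends*, and the finite control can keep track of which.

**Refinements.** A machine $M'$ is a *refinement* of $M$ if it has the pushdowns and counters of $M$, possibly some new reversal-bounded counters, and a map from its states and symbols to those of $M$ with the following properties. Initial states map to initial states, and final states to final states. When the new counters are ignored, every transition maps to a transition of $M$ or to an *idle step*, which does nothing. Thus a refinement may attach finite information to states and symbols, count events, and discard computations.

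**Width.** Ignore the counters, and let $\rho$ be a computation of $t$ steps from empty pushdowns. Let $w(\rho)=q\gamma_1\cdots\gamma_n$ describe where it finishes, and put $h=|w(\rho)|$. The graph $H(\rho)$ has *inner vertices* $0,1,\ldots,t$, where $s\ge1$ represents step $s$. It also has *terminals* $z_1,\ldots,z_h$, one for each letter of $w(\rho)$. There are two kinds of edges, and parallel edges are allowed.

- The *control edges* form the path $0,1,\ldots,t,z_1$.
- A *store edge* joins each push to the step that pops that symbol, or to the symbol's terminal if it is still stored.

The graph is connected, terminals have degree one, and all degrees are at most three.

The *flow* of $\rho$ is the largest number, over all $j$, of edge-disjoint paths from $\{z_1,\ldots,z_j\}$ to $\{z_{j+1},\ldots,z_h\}$. A *$j$-cut* is a vertex set whose terminals are exactly $z_1,\ldots,z_j$. Write $\partial(U)$ for the number of edges with exactly one endpoint in $U$. By Menger's theorem, the flow is at most $k$ if and only if, for each $j$, some $j$-cut $U$ has $\partial(U)\le k$.

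The *reversal* of a computation or machine runs its transitions backwards, exchanging pushes with pops and initial states with final states. Cut an accepting computation at some time. Its *past* is the part before the cut, and its *future* is the reversal of the remaining part. Both start from empty pushdowns and finish with the same word. They are called *halves*. Every prefix of a half is again a half.

The *width* of $M$ is the supremum of the flows of all halves of accepting computations. Idle steps only subdivide control edges, so refinement does not increase width.

**Example 1.** A machine repeatedly guesses a bit and pushes a copy onto each of two pushdowns. It then empties the first pushdown, empties the second, and accepts. After $m$ rounds there are $m$ disjoint paths between the two pushdowns, so the width is infinite. The store language contains a copy language as its intersection with a regular set, so it is not in $\mathcal L(\mathrm{NCM})$. Yet this is an ordered multi-pushdown machine, so its computations have bounded tree-width [14].

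## 3. Store Languages of Machines of Finite Width

Fix $k\ge1$ and let $K=3k+3$. The *narrow* sets of inner vertices are defined inductively. The empty set and singletons are narrow. A disjoint union $Y$ of two narrow sets is narrow provided $\partial(Y)\le K$.

The small cuts available at different times need not be compatible with each other. The first lemma shows that they nevertheless yield a single decomposition.

**Lemma 1.** *Suppose every prefix of $\rho$, including $\rho$ itself, has flow at most $k$. Then there are sets*
$$\emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq U_h=V(H(\rho))$$
*such that $U_j$ is a $j$-cut, $\partial(U_j)\le k$, and every $Z_j=U_j\setminus(U_{j-1}\cup\{z_j\})$ is narrow.*

**Proof.** The function $\partial$ is invariant under complement and is submodular:
$$\partial(X\cap Y)+\partial(X\cup Y)\le\partial(X)+\partial(Y).$$
Choose $U_j$ to be a $j$-cut minimizing $\partial$ and, subject to this, having the fewest vertices. Then $\partial(U_j)\le k$ and $U_0=\emptyset$. By connectedness, $U_h$ contains all vertices.

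Since $U_{j-1}\cup U_j$ is a $j$-cut, submodularity gives $\partial(U_{j-1}\cap U_j)\le\partial(U_{j-1})$. The intersection is a $(j-1)$-cut, so it equals $U_{j-1}$. Hence the cuts are nested. Also,
$$\partial(Z_j)\le\partial(U_j)+\partial(U_{j-1})+1\le2k+1.$$

Let $Y$ be any set of inner vertices. Since $Y\cup U_j$ is a $j$-cut, submodularity gives $\partial(Y\cap U_j)\le\partial(Y)$. Since $U_j\setminus Y$ is also a $j$-cut, the same argument with the complement of $U_j$ gives $\partial(Y\setminus U_j)\le\partial(Y)$. Applying these inequalities for $j$ and $j-1$, respectively, yields
$$\partial(Y\cap Z_j)\le\partial(Y).$$
By induction on the definition of narrowness, it follows that
$$Y\text{ narrow}\quad\Longrightarrow\quad Y\cap Z_j\text{ narrow}.\tag{1}$$

Narrowness of $Z=Z_j$ is now proved by induction on the length $t$ of $\rho$. The case $t=0$ is immediate. For $t>0$, let $U'_i$ and $Z'_i$ be the sets obtained for the first $t-1$ steps. The $Z'_i$ partition $\{0,\ldots,t-1\}$. On subsets of this set, $\partial$ is the same in both graphs. Thus each $Z'_i$ is narrow in $H(\rho)$, and so is $Z\cap Z'_i$ by (1).

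Put $Y_i=Z\cap(Z'_1\cup\cdots\cup Z'_i)$. Every edge leaving $Y_i$ is of one of three kinds.

1. It leaves $Z$. There are at most $2k+1$ such edges.
2. It goes to a vertex of $Z$ smaller than $t$. It then leaves $U'_i$ in the earlier graph, so there are at most $k$ such edges.
3. It joins an earlier vertex to $t$. There are at most two such edges.

Hence $\partial(Y_i)\le K$, and all $Y_i$ are narrow by induction on $i$. The last of them is $Z\setminus\{t\}$. Since $\partial(Z)\le K$, the set $Z$ is narrow. ∎

Next, this decomposition is turned into a finite description. A grammar generates the narrow sets, while a finite automaton follows the chain $U_0,\ldots,U_h$.

**Lemma 2.** *Given $k$ and a machine $M_0$ without counters, one can construct, in time $2^{O(nk^2)}|M_0|^{O(k)}$, a context-free grammar $G$ over the transitions of $M_0$ and a finite automaton $A$ with the following properties.*

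*Call $(w,\mu)$ described if $A$ accepts some $(\sigma_1,a_1)\cdots(\sigma_h,a_h)$, where $w=a_1\cdots a_h$, the $\sigma_j$ are nonterminals, and $\sigma_1\cdots\sigma_h$ derives a word with Parikh vector $\mu$.*

1. *If $(w,\mu)$ is described, some computation with Parikh vector $\mu$ leads from an initial configuration to $w$.*
2. *If there is such a computation whose prefixes all have flow at most $k$, then $(w,\mu)$ is described.*

**Proof.** First extend $M_0$ to a device $E$ that prints its last configuration. Its states record which end of each pushdown is the top, so each push and pop transition has a definite end. It has a new start state, with a transition to each initial state. From any state $q$ of $M_0$, it may print $q$ and permanently enter an output mode. In that mode it removes and prints symbols from the *bottom* ends, in non-decreasing order of pushdown index. A run of $E$ from the start state to the output mode is *complete* if it begins and finishes with empty pushdowns. A complete run performs a computation of $M_0$ and prints its last configuration. The size of $E$ is $2^{O(n)}|M_0|$.

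*Pieces.* A *segment* is a non-empty path in the transition diagram of $E$. Consider a sequence of segments, together with disjoint *pairs*, each consisting of a push and a later pop of the same symbol. Pushes and pops outside the pairs are *loose*. A pair is *open* at the positions strictly between its push and its pop. A *conflict* is either of the following.

- A pair is open at an emptiness test of its pushdown.
- A pair $f$ is open at the pop of a pair $e$ on the same pushdown, and one of two cases holds: $f$ was pushed after $e$, at the end where $e$ is popped; or $f$ was pushed before $e$, and $e$ is pushed and popped at different ends.

The second condition says exactly that $f$ lies between $e$ and the end from which $e$ is to be removed. A *piece* is a sequence of segments with pairs and without conflicts. By induction on time, the pieces with one segment and no loose transitions are exactly the non-empty runs from empty pushdowns to empty pushdowns, with their actual matching.

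Two pieces are *glued* by interleaving their segments, keeping the order within each piece, then concatenating some neighbouring segments and pairing some loose transitions. The gluing is *legal* if the result is a piece.

*Signatures.* The *marks* of a piece are its loose transitions, together with the start and finish of each segment, labelled by their states. The stretches between consecutive marks are *gaps*. The *signature* of a piece consists of:

- its sequence of labelled marks;
- the set of tuples (pushdown, gap and end of the push, gap and end of the pop) arising from its pairs;
- the set of tuples (pushdown, gap) arising from its emptiness tests.

A gluing can be specified on the marks alone. Its legality then depends only on the two signatures. Indeed, the states at concatenations, and the symbols and order of new pairs, are visible on the marks. A conflict involves two pairs, or a pair and a test, and depends only on their pushdowns, ends, and relative order. If both were already present in one piece, they do not conflict. Otherwise, no position of one shares an old gap with a position of the other, so their relative order is determined. The resulting signature is also determined, because each new gap is a union of old gaps and erased marks.

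Call a signature *small* if it has at most $K+2$ marks. There are $2^{O(nk^2)}|M_0|^{O(k)}$ candidates for small signatures, and $2^{O(k^2)}$ gluings of any two. All can be enumerated within the stated time.

*Construction.* The nonterminals of $G$ are these candidates. The signature of the empty piece derives $\lambda$. The signature of a single non-printing transition derives the underlying transition of $M_0$, or $\lambda$ for a start transition. There is a production $\sigma\to\sigma'\sigma''$ whenever a legal gluing of $\sigma'$ and $\sigma''$ gives $\sigma$.

The states of $A$ are the same candidates, and its initial state is the empty signature. On $(\sigma,a)$, it legally glues its state with $\sigma$, and then legally glues on one transition printing $a$, placed last. The result must be small. It accepts at signatures with no loose transitions and with one segment leading from the start state to the output mode.

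*Correctness.* By induction, each derivation from $\sigma$ is realized by a piece with signature $\sigma$, the derived Parikh vector, and no printing transitions. Glue such pieces along an accepting path of $A$. The result is a complete run of $E$, printing $a_1,\ldots,a_h$ in that order. This proves the first claim.

For the second, extend the given computation $\rho$ to a complete run. Identify its start transition with vertex $0$, and its $j$th printing transition with $z_j$. Its graph is $H(\rho)$ with the path $z_1,\ldots,z_h$ added. Each set $Y$ of steps determines a piece, whose segments are the maximal intervals in $Y$ and whose pairs are those lying within $Y$. Apart from the start and finish of the whole run, each mark corresponds to a different edge leaving $Y$.

Narrow sets therefore have small signatures. So do the sets $U_j$ of Lemma 1, which now have at most $k+1$ leaving edges. The piece of a disjoint union is a legal gluing of the pieces of its parts. Hence the signature of $Z_j$ derives a word with the Parikh vector of $Z_j$, and $A$ can pass through the signatures of $U_0,\ldots,U_h$. ∎

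The counters are recovered from Parikh vectors. Given $M$ and $l$, put $p=2c(2l+1)+1$. Let $\widehat M$ be the machine without counters whose states are $(q,g)$, for $1\le g\le p$. Such a state is initial or final when $q$ is. For each transition $\tau$ of $M$ from $q$ to $q'$, and all $g\le g'$, there is a transition from $(q,g)$ to $(q',g')$ with the same instruction. It is called a use of $\tau$ in *stage* $g'$.

**Lemma 3.** *An existential Presburger formula $\Phi(v,\mu,v')$ with the following properties is computable in time polynomial in $|M|+l$.*

1. *If a computation of $\widehat M$ has Parikh vector $\mu$ and $\Phi(v,\mu,v')$ holds, then the corresponding counter operations are executable from $v$ and lead to $v'$.*
2. *Every $l$-reversal-bounded computation of $M$, from counter values $v$ to $v'$, can be divided into stages so that $\Phi$ holds.*

**Proof.** The counter values at the boundaries of each stage are linear expressions in $v$ and $\mu$. The formula requires these to be non-negative, with final values $v'$. It also requires each stage to satisfy one of the following.

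- It has one step, whose tests hold at the start of the stage.
- No counter is both increased and decreased in it, and every test used in it holds at both of its boundaries.

These are Boolean combinations of linear conditions, of polynomial size. In the second case, every intermediate value lies between the boundary values, so all tests succeed. This proves the first claim.

For the second, call a step special if it makes a reversal on some counter, or changes some counter between zero and positive. Each counter accounts for at most $l+(l+1)$ special steps. Make each special step a stage, and make each remaining maximal interval a stage. There are at most $p$ stages, and they satisfy the conditions. ∎

**Proposition 4.** *If $M$ has width at most $k$, then $S(M)\in\mathcal L(\mathrm{NCM})$. Given $M$, $k$, and $l$, an NCM for $S(M)$ with 1-reversal-bounded counters can be constructed in time*
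$$2^{O(nk^2)}(|M|+l)^{O(k)}.$$
*If $M$ has no counters, then $S(M)$ is regular.*

**Proof.** Apply Lemma 2 to $\widehat M$. Add a start symbol $S$ to $G$, with productions $S\to\lambda$ and $S\to S\,\bar\sigma\,\sigma$ for every old nonterminal $\sigma$, where $\bar\sigma$ is a new terminal letter. By (F5), this gives a formula $\Psi(x,\mu)$ saying that the multiset $x$ of nonterminals derives a word with Parikh vector $\mu$.

An NCM $B^-$ reads a configuration of $M$ with counter values $v$. It guesses a stage for the state and simulates $A$ on the state and pushdown letters. It guesses the accompanying nonterminals and counts them in $x$. It accepts if $A$ accepts and
$$\exists\mu\,\bigl(\Psi(x,\mu)\wedge\Phi(0,\mu,v)\bigr).$$

This formula can be checked with polynomially many states and 1-reversal-bounded counters. Write its quantifier-free part as a positive Boolean combination of equations with non-negative coefficients, introducing slack variables as needed. Give each side of each equation a counter, initialized to its constant term. Whenever one unit of a variable is read or guessed, add its coefficients to these counters. Finally, choose disjuncts nondeterministically, and check each required equation by decreasing its two counters together.

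Construct $B^+$ in the same way from the reversal of $\widehat M$, using $\exists v'\,\Phi(v,\mu,v')$ in place of $\Phi(0,\mu,v)$.

By the first claims of Lemmas 2 and 3, $B^-$ accepts only configurations reachable from an initial one, and $B^+$ accepts only configurations that can reach an accepting one. By their second claims, both accept every configuration in $S(M)$. Hence $S(M)=L(B^-)\cap L(B^+)$, and the product machine has the required size.

If $M$ has no counters, apply Lemma 2 directly to $M$ and its reversal. In each finite automaton, delete transitions whose nonterminal derives no word, and erase the nonterminals from the remaining labels. The intersection of the two resulting regular languages is $S(M)$. ∎

The exponent of $|M|$ must grow linearly with the width.

**Proposition 5.** *For $k\ge1$ and $m\ge2$, there is a machine of size $O(k+m)$ and width at most $k+2$, with three pushdowns and one non-decreasing counter, such that every NCM with 1-reversal-bounded counters accepting its store language has size $m^{\Omega(k)}$.*

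**Proof.** The machine traverses a complete binary tree of depth $D=m^k-1$, increasing its counter at each leaf. Pushdown 1 holds the path from the root. Pushdown 2 holds the current depth as $k$ digits in base $m$. Pushdown 3 temporarily holds digits while the depth is updated or compared with $D$. This needs $O(k+m)$ transitions and no flips. After the traversal, the machine empties its pushdowns and enters its only final state $f$.

Pushdowns 2 and 3 together hold at most $k$ symbols. In any half, a split after all letters of pushdown 1 therefore has flow at most $k$. A split just after the state has flow at most one. For a split just after a letter of pushdown 1, let $s$ be the step that pushed that letter. Take the cut consisting of $0,\ldots,s$ and the terminals before the split. At most two control edges and $k$ store edges leave it. Thus the width is at most $k+2$.

The only word of the store language in $f\#_1^*$ is $f\#_1^{2^D}$. Restrict the NCM to $f\#_1^*$ and apply (F4). Its size must be $D^{\Omega(1)}$. ∎

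## 4. Connections Between Width and Store Languages

For the next two lemmas, let $M$ have infinite width. Then either the pasts or the futures have unbounded flow. Fix such a side, and let "half" refer to that side. It can be assumed that $M$ has an idle loop at every state, since this changes neither its width nor its refinements.

Consider the graph of a whole accepting computation and a time $t$. The edges that *span* $t$ are the current control edge and the store edges of the symbols then present. Cutting them gives the graphs of the past and the future.

A refinement can guess $t$, recording in its state whether the current time is before, at, or after $t$. Configurations at $t$ will be called *selected*. It can also guess a label from a finite set for every edge, keeping control labels in its state and store labels in its symbols. At each step it sees the labels of all incident edges. The selected configuration displays the labels of the edges spanning $t$.

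The aim is to carry a word along disjoint paths, and so obtain two copies of it in one configuration. The difficulty is that long paths may be permuted in ways that a finite control cannot check. The next lemma uses semilinearity to find paths of bounded length.

**Lemma 6.** *There is a refinement $M_1$ of $M$, with one new counter, such that the following hold.*

1. *If $M$ has no counters, deleting the new counter gives a refinement with a non-regular store language.*
2. *If $S(M_1)\in\mathcal L(\mathrm{NCM})$, there is a constant $D$ such that, for every $m$, some half contains $m$ vertex-disjoint paths of length at most $D$ from a prefix of its terminals to the complementary suffix.*

**Proof.** The refinement chooses $t$ and orients some edges of the half. It checks that every inner vertex of the half has equal in-degree and out-degree. Each state or pushdown letter of the selected configuration is then *inward*, *outward*, or unoriented, according to whether its edge points into or out of the half. The numbers of inward and outward letters are equal.

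At time $t$, the new counter is an upper bound on the number of steps of the half. For pasts, it is increased at every step up to $t$. For futures, it is increased optionally up to $t$ and decreased at every later step. Any future can be accommodated by inserting idle steps before $t$.

Restrict $S(M_1)$ to selected configurations in which all inward letters precede all outward letters. Map inward letters to $a$, outward letters to $b$, and the new counter letter to $\#$, erasing everything else. This gives a language
$$L_1\subseteq\{a^xb^x\#^y\mid x,y\ge0\}.$$
Because the flows are unbounded, $x$ is unbounded in $L_1$. With the new counter deleted, the same operations give an infinite subset of $\{a^xb^x\mid x\ge0\}$. No such set is regular, proving the first claim.

Suppose $S(M_1)\in\mathcal L(\mathrm{NCM})$. By (F1), the pairs $(x,y)$ occurring in $L_1$ form a semilinear set. One of its linear components has a period with positive first coordinate. Hence there is an integer $\beta\ge1$ such that pairs with $y\le\beta x$ occur for arbitrarily large $x$.

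A half witnessing such a pair has at most $2y+1\le3\beta x$ edges. Its oriented edges contain $x$ edge-disjoint simple paths from the inward to the outward terminals. At least $x/2$ of these have length at most $6\beta$. They are vertex-disjoint, because terminals have degree one and inner vertices have degree at most three. Take $D=6\beta$. ∎

**Lemma 7.** *If a constant $D$ as in Lemma 6 exists, then $M$ has a refinement $M_2$, with no new counters, such that $S(M_2)\notin\mathcal L(\mathrm{NCM})$.*

**Proof.** From each family of paths, discard the path using the state terminal, if there is one. Direct the others from the prefix to the suffix, and view their edges in the whole accepting computation.

The *type* of a path records its length $d$ and the following data for each position $i\le d$:

- whether edge $i$ is a control edge or a store edge;
- whether it is traversed forwards or backwards in time;
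- for a store edge, its pushdown and the ends at which it is pushed and popped.

There are finitely many types. Colour each pair of paths of the same type by the set of store positions at which their edges overlap in time. By the pigeonhole principle and Ramsey's theorem, there are a fixed type and a fixed set $O$ for which arbitrarily large families have that type and have all pairs coloured $O$.

In such a family, the edges at a position $i\in O$ are pairwise intersecting time intervals. All their pushes therefore precede all their pops. At any other store position, the intervals are pairwise disjoint.

The refinement $M_2$ chooses $t$ and labels some edges by pairs $(i,b)$, where $1\le i\le d$ and $b\in\{0,1\}$. It checks the following.

1. An edge with position $i$ agrees with position $i$ of the fixed type, and is directed accordingly. Edges with positions $1$ and $d$ span $t$. Other labelled edges join two steps of the half.
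2. Each step of the half meets either no labelled edge or exactly two, one entering with a label $(i,b)$ and one leaving with label $(i+1,b)$.
3. For $i\in O$, all pushes with position $i$ precede all pops with position $i$. For every other store position $i$, these pushes and pops alternate.

These conditions need only finite control.

In an accepting computation of $M_2$, list the bits on edges with position $i$ in the time order of their tails, obtaining $u_i$. List them in the time order of their heads, obtaining $u'_i$. Conditions 1 and 2 give $u'_i=u_{i+1}$ for $i<d$.

At a control position, $u'_i=u_i$, since each edge shifts time by the same amount. At a store position outside $O$, again $u'_i=u_i$, since the intervals are disjoint. At a position in $O$, the symbols are all pushed at one end and afterwards all popped at one end. Hence $u'_i\in\{u_i,u_i^R\}$.

The symbols with position $1$ were pushed at a common end, so the selected configuration displays them in their order of pushing or its reverse. The same holds for position $d$. Consequently, the two displayed bit words agree up to reversal.

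Restrict $S(M_2)$ to selected configurations in which the letters with position $1$ precede those with position $d$. Keep only their bits, using a barred alphabet for position $d$. This gives
$$L_2\subseteq\{x\bar y\mid x\in\{0,1\}^*,\ y\in\{x,x^R\}\}.$$
For every $x$, some word $x\bar y$ belongs to $L_2$, because bits can be assigned freely to the paths of the families above.

Suppose $S(M_2)\in\mathcal L(\mathrm{NCM})$. By (F1) and (F2), some NCM accepts $L_2$ in linear time. For each $x\in\{0,1\}^m$, fix a linear-time accepting computation on a word $x\bar y$. Record its state and counter values just after reading $x$. There are only $m^{O(1)}$ possible records. If $x$ and $x'$ have the same record, splicing their computations shows that $x'\in\{x,x^R\}$. At least $2^{m-1}$ records are therefore needed, a contradiction for large $m$. ∎

These lemmas and Proposition 4 give the characterization.

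**Theorem 8.** *Let $M$ be a machine with any number of pushdowns, unrestricted flips, and reversal-bounded counters. The following are equivalent.*

1. *$M$ has finite width.*
2. *$S(M')\in\mathcal L(\mathrm{NCM})$ for every refinement $M'$ of $M$.*

*If $M$ has no counters, they are also equivalent to:*

3. *$S(M')$ is regular for every refinement $M'$ of $M$ without counters.*

**Proof.** Refinement does not increase width, so Proposition 4 shows that condition 1 implies conditions 2 and 3. Suppose the width is infinite. Either $S(M_1)\notin\mathcal L(\mathrm{NCM})$, or Lemmas 6 and 7 give $S(M_2)\notin\mathcal L(\mathrm{NCM})$. Thus condition 2 fails. If $M$ has no counters, condition 3 fails by Lemma 6. ∎

The refinements cannot be omitted from the statement. A one-state machine allowing every push and pop on two pushdowns has infinite width, yet its store language is the regular set of all configurations.

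The following consequence does not mention width.

**Corollary 9.** *Let $\mathcal M$ be a class of machines without counters, closed under refinements without counters. Let $\mathcal M_c$ consist of the machines that belong to $\mathcal M$ when their counters are deleted. Then all store languages of $\mathcal M$ are regular if and only if all store languages of $\mathcal M_c$ are in $\mathcal L(\mathrm{NCM})$.*

**Proof.** The members of $\mathcal M_c$ are exactly the refinements of members of $\mathcal M$. Apply Theorem 8 to each member of $\mathcal M$. ∎

This also explains the counterexample of stack automata. Simulated with two pushdowns, a stack automaton pops and pushes back the interior symbols that it reads. A refinement can then rewrite their labels, which a stack automaton cannot do. The class is therefore not closed under refinement.

## 5. Applications to Machine Models and Reachability

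Call a push or pop an *access*. A *switch* is a pair of consecutive accesses at different ends. A machine is *$r$-scoped* if, in every accepting computation, at most $r$ switches occur from the push of any one symbol to its pop. This adapts the scope bound of La Torre and Napoli [13] to flips. The total number of flips is unrestricted. For example, $\{w\$w\#\mid w\in\{0,1\}^*\}^*$ is accepted by a 1-scoped machine that flips once per block.

**Proposition 10.** *An $r$-scoped machine with $n$ pushdowns has width at most $r+2n+2$. Hence its store language is in $\mathcal L(\mathrm{NCM})$, and is regular if it has no counters.*

**Proof.** The restriction is invariant under reversal. Fix a half $\rho$ and an index $j$. Colour $z_1,\ldots,z_j$ red and the other terminals blue. Call a push *permanent* if its symbol remains in $w(\rho)$, and give it the colour of its terminal. The *current colour* of an end is that of its latest permanent push, or red if there has been none. Give every other access the current colour of its end. Colour vertex $0$ red, and give each remaining step the colour of its predecessor.

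Every store edge has endpoints of one colour. This is immediate for permanent pushes. If a symbol is pushed and popped at the same end, no permanent push occurs there in between. If it is pushed and popped at opposite ends, neither access is preceded by a permanent push at its own end, since that symbol would block the pop. Both accesses are then red.

It remains to count colour changes on the control path. None occurs before the first permanent push, and at most $r$ switches follow that push. Every other change, except possibly on the edge to $z_1$, comes from a permanent push that changes the current colour of its end.

The permanent symbols of one end form a factor of $w(\rho)$, in their order of pushing or its reverse. Each end can therefore change colour at its first permanent push, and only an end whose factor is split at $j$ can change once more. The red vertices thus form a $j$-cut with at most $r+(2n+1)+1$ leaving edges. ∎

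**Corollary 11.** *Fix $r$. Let $M$ be an $r$-flip NPCM, or an $r$-crossing Turing machine with counters, where the counters are $l$-reversal-bounded. An NCM for $S(M)$ can be constructed in time polynomial in $|M|+l$.*

**Proof.** For an $r$-flip NPCM, split each move into single instructions. Reading the top symbol becomes a pop followed by pushes, and reading the bottom marker becomes an emptiness test. Empty the pushdown after acceptance. The resulting machine is $r$-scoped, so its width is at most $r+4$. Apply Proposition 4, discard configurations in the added states, and restore the bottom marker.

An $r$-crossing machine crosses each boundary of its worktape at most $r$ times in every accepting computation. Keep the cells left of its head on pushdown 1, those to the right on pushdown 2, and the scanned cell in the state. Empty the pushdowns in turn after acceptance. Assign each access to the tape cell whose content it moves.

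In any half $\rho$, a suffix of $w(\rho)$ omitting the state consists of the stored cells in some tape interval $J$. Colour that suffix and the accesses to $J$ blue, and the other terminals and accesses red. Colour the remaining vertices as in Proposition 10. No store edge changes colour. The control path changes colour at most $2r$ times through crossings of the boundaries of $J$, and $O(1)$ further times. The width is thus at most $2r+O(1)$.

To display the tape from left to right, let the simulation flip pushdown 2 just before, and again just after, each state that represents a configuration of $M$. Every suffix still corresponds to a tape interval, so the bound is unchanged. Proposition 4, followed by a finite transduction restoring the format of configurations, completes the construction. ∎

An *ordered* multi-pushdown automaton has no flips and may push on any pushdown. It may pop or test a pushdown only when all earlier ones are empty. For a set $C$ of configurations, $\mathrm{pre}^*_M(C)$ is the set of configurations from which $M$ can reach $C$. Atig [2] proved that this set is regular when $M$ is ordered, has no counters, and $C$ is regular. Although these machines can have infinite width, the arguments above apply to their futures alone.

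**Proposition 12.** *Let $M$ be an ordered multi-pushdown automaton with counters that are $l$-reversal-bounded in all computations. If $C\in\mathcal L(\mathrm{NCM})$, then $\mathrm{pre}^*_M(C)\in\mathcal L(\mathrm{NCM})$.*

**Proof.** Use the unloading construction of [12]. At any time, the machine may empty its pushdowns in order and then its counters, checking with new counters that the configuration was in $C$. It accepts only in this way. The pushdowns are read in reverse, which is permitted by (F3). The extended machine is still ordered. Split its moves into single instructions to obtain $M'$, and delete its counters to obtain $M_0$.

Write $\mathrm{coAcc}(M')$ for the configurations that can reach an accepting one. Then $\mathrm{pre}^*_M(C)$ is the intersection of $\mathrm{coAcc}(M')$ with a regular set.

Let $N$ be any refinement of $M_0$ without counters. Viewed between complete moves, $N$ is an ordered multi-pushdown automaton. By Atig's theorem, $\mathrm{coAcc}(N)$ is regular when restricted to states between moves. Every other state is separated from these by a bounded number of pushes, pops, and tests. Taking predecessors under such instructions preserves regularity, so all of $\mathrm{coAcc}(N)$ is regular.

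Now let $N$ be the refinement of Lemma 6 for futures, without its new counter. Suppose the reversals of computations of $M_0$ ending in an accepting configuration had unbounded flow. The restriction and homomorphism in that lemma would then map $\mathrm{coAcc}(N)$ onto an infinite subset of $\{a^xb^x\mid x\ge0\}$, contradicting regularity. These flows are therefore bounded by some $k$. The machine $B^+$ of Proposition 4, built for $M'$ and $k$, accepts exactly $\mathrm{coAcc}(M')$. ∎

Finally, the common configuration problems of [12] extend to all machines of finite width.

**Corollary 13.** *Given two machines with bounds on their widths and counter reversals, it is decidable whether their store languages share a non-initial configuration, and whether they share infinitely many. For fixed width and number of pushdowns, with reversal bounds in unary, the first problem is in NP.*

**Proof.** Take the product of the two NCMs from Proposition 4 and exclude the initial configurations. Decidability follows from (F1). Under the additional assumptions the product is built in polynomial time, and non-emptiness of NCMs with 1-reversal-bounded counters is in NP [8]. ∎

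The results for specific models are collected in Table 1.

**Table 1.** Every model has reversal-bounded counters.

| machine model | width | set shown to be in $\mathcal L(\mathrm{NCM})$ | proven in |
|---|---|---|---|
| $r$-flip pushdown | $\le r+4$ | $S(M)$ | [12]; in polynomial time, Corollary 11 |
| $r$-crossing worktape | $\le 2r+O(1)$ | $S(M)$ | [5]; in polynomial time, Corollary 11 |
| $r$-scoped, $n$ pushdowns with flips | $\le r+2n+2$ | $S(M)$ | Proposition 10 |
| ordered multi-pushdown | can be infinite | $\mathrm{pre}^*_M(C)$ for $C\in\mathcal L(\mathrm{NCM})$ | Proposition 12 |

## 6. Conclusion

For machines with several pushdowns and unrestricted flips, finite width is exactly the condition under which the store languages of all refinements can be accepted with reversal-bounded counters alone. The same condition characterizes regularity when there are no counters. For fixed width and number of pushdowns, the construction is polynomial, with degree optimal up to a constant factor.

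Two questions are not settled here. The converse uses one new counter to find short paths, and it would be interesting to know whether that counter is needed. Also, Proposition 5 determines the order of the exponent of $|M|$, but it does not show that the factor $2^{O(nk^2)}$ is necessary.
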